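\documentclass[10pt,a4paper]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theorembodyfont{\rm}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{demo}{\par\medskip\noindent{\it Proof}.}{\hfill$\Box$\par\medskip}

\begin{document}

\title{On first return loops and the local entropy criterion for countable
topological Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ruette: a transitive countable
topological Markov chain whose local entropy is smaller than its finite
Gurevich entropy is strongly positive recurrent and has a maximal measure.
The proof estimates the number of first return loops directly, by a geometric
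series and a binomial bound, and does not use the Gurevich-Zargaryan criterion.
\end{abstract}

\section*{Introduction}

This article deals with the Markov chain $(\Gamma_G,\sigma)$ on a countable
connected oriented graph $G$ of finite entropy $h(G)$. Such a system need not
have a {\em maximal measure}, that is, an invariant probability measure of
entropy $h(G)$. In \cite{Gur2} Gurevich proves that it has one exactly when
$G$ is positive recurrent in the sense of Vere-Jones \cite{Ver}. This holds in
particular if the number of first return loops at a vertex has an exponential
growth rate less than $h(G)$, in which case $G$ is called {\em strongly
positive recurrent}.

In \cite[Theorem 3.8]{Rue} Ruette shows that $G$ is strongly positive
recurrent as soon as the local entropy satisfies $h_{loc}(\Gamma_G)<h(G)$.
Her proof bounds the number of excursions outside a large finite connected
subgraph. The passage from these excursions to the first return loops at one
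vertex is left to a criterion of Gurevich and Zargaryan \cite{GZ}, whose
relation with strong positive recurrence is due to Gurevich and Savchenko
\cite{GS}. The later characterization of strong positive recurrence by the
entropy at infinity (\cite[Proposition 6.1]{Buz},
\cite[Proposition 2.20]{ITV}; see also \cite[Theorem 7.4]{BCS}) builds on these
works. In \cite{Swa} Swart gives a largely self-contained treatment of the
same passage. He turns the matrix into a subprobability kernel by means of an
excessive function, and follows the generating functions of the excursions
through an induction on the vertices and edges of the finite subgraph.

We show that this passage can be avoided by working with first return loops
from the start. Give the weight $e^{-nh(G)}$ to each loop of length $n$ and fix
finitely many vertices. The first return loops that visit one of these
vertices more than $\alpha n$ times have an exponentially small weight, in any
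graph, because the number of visits is geometrically distributed. The other
loops have few possible sets of visiting times, and loops with the same
visiting times generate orbits that stay in a single Bowen ball, so the local
entropy bounds their number. Adding the two bounds proves the theorem. We need
no auxiliary subgraph, no excessive function and no induction. Apart from the
basic description of $h(G)$, the proof quotes only Abramov's formula, which
serves to compute the entropy of the maximal measure.

The ingredients have precedents. Concatenating loops to obtain separated sets
in a Bowen ball is the idea of Ruette's proof. Cutting a path at its visits to
a second vertex is the classical method of taboo probabilities \cite{Chu}, and
it is also the inductive step in \cite{Swa}. Sorting orbits by their frequency
of visits to a finite set is customary in the study of entropy at infinity
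\cite{Buz,ITV}. Our contribution is to combine them in a single direct
estimate, Equation~(\ref{eq:main}).

Section~\ref{sec:background} sets the notation. Section~\ref{sec:loops}
contains the bound on the number of visits (Lemma~\ref{lem:visits}). It ends
with a short proof, not needed afterwards, of the other result of \cite{Rue},
on recurrent extensions of transient graphs. In Section~\ref{sec:maximal} we
recall how the maximal measure is built, we bound the number of loops with given
visiting times (Lemma~\ref{lem:times}) and we prove Ruette's theorem
(Theorem~\ref{theo:main}).

\section{Background}\label{sec:background}

\subsection{Graphs and loops}

Graphs are oriented, with countably many vertices and no multiple arrows. A
{\em path} of length $|\gamma|=n$ is a sequence $\gamma=(u_0,\ldots,u_n)$ with
an arrow $u_i\to u_{i+1}$ for each $i<n$. Its {\em inner vertices} are
$u_1,\ldots,u_{n-1}$, and its set of {\em visiting times} to a vertex $v$ is
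$$
I_v(\gamma)=\{i\mid 0<i<n,\ u_i=v\}.
$$
The graph is {\em connected} if each vertex can be reached from each vertex by
a path. The path $\gamma$ is a {\em loop} at $u$ if $u_0=u_n=u$, and a {\em
first return loop} if in addition $n\geq1$ and $I_u(\gamma)=\emptyset$. We write
\begin{itemize}
\item $p_{uu}(n)$ for the number of loops of length $n$ at $u$;
\item $\Lambda_u$ for the set of first return loops at $u$, and $f_{uu}(n)$ for
the number of those of length $n$;
\item $F_u(x)=\sum_{n\geq1}f_{uu}(n)x^n$, and $L_{uu}$ for the radius of
convergence of this series.
\end{itemize}

\subsection{Markov chains and entropy}

The {\em Markov chain} on $G$ is the shift $\sigma$ acting on the set
$\Gamma_G$ of paths $y=(y_i)_{i\in\IZ}$. When the set of vertices is
$\IN=\{0,1,\ldots\}$ we use the distance of \cite{Rue}:
$$
d(y,y')=\sum_{i\in\IZ}2^{-|i|}D(y_i,y'_i),\qquad D(a,b)=|2^{-a}-2^{-b}|.
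$$
The {\em Gurevich entropy} $h(G)$ is the supremum of the topological entropies
of the Markov chains on the finite subgraphs of $G$.

\begin{theo}[Gurevich \cite{Gur1,Gur2}]
If $G$ is connected, then $h(G)$ is the supremum of the entropies of the
$\sigma$-invariant probability measures on $\Gamma_G$, and for each vertex $u$
the series $\sum p_{uu}(n)x^n$ has radius of convergence $R=e^{-h(G)}$.
\end{theo}

From now on $G$ is connected and of finite entropy, so that $R>0$.

\section{On first return loops}\label{sec:loops}

\subsection{Weights and recurrence}

The {\em weight} of a set $S$ of paths is $w(S)=\sum_{\gamma\in S}R^{|\gamma|}$.
Thus $w(\Lambda_u)=F_u(R)$.

\begin{defi}
The graph $G$ is {\em transient} if $F_u(R)<1$ and {\em recurrent} if
$F_u(R)=1$. A recurrent graph is {\em positive recurrent} if
$\sum nf_{uu}(n)R^n<+\infty$ and {\em null recurrent} otherwise. (The class
does not depend on $u$ \cite{Ver}.) The graph is {\em strongly positive
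recurrent} if $R<L_{uu}$ for every vertex $u$.
\end{defi}

The following facts are well known (see e.g.\ \cite[Section 2.1]{Rue}).

\begin{lem}\label{lem:weight}
For every vertex $u$ one has $w(\Lambda_u)\leq1$. If $R<L_{uu}$, then
$w(\Lambda_u)=1$ and $\sum nf_{uu}(n)R^n<+\infty$.
\end{lem}

\begin{demo}
A loop at $u$ splits uniquely into first return loops, hence
\begin{equation}\label{eq:renewal}
\sum_{n\geq0}p_{uu}(n)x^n=\sum_{k\geq0}F_u(x)^k\qquad(x>0).
\end{equation}
Therefore $F_u(x)<1$ for $x<R$ and $F_u(x)\geq1$ for $x>R$. Monotone
convergence gives $F_u(R)\leq1$. If $R<L_{uu}$, then $F_u$ is finite and
differentiable near $R$, which gives the last two claims.
\end{demo}

\subsection{Number of visits to a vertex}

\begin{lem}\label{lem:visits}
Let $u,v$ be two vertices. There exists $\theta_v\in[0,1)$, depending on $u$
and $v$, such that for every integer $k\geq0$
$$
w\big(\{\gamma\in\Lambda_u\mid \#I_v(\gamma)>k\}\big)\leq\theta_v^{\,k}.
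$$
\end{lem}

\begin{demo}
If $v=u$ the set is empty, so let $v\neq u$. Among the paths of positive length
with no inner vertex in $\{u,v\}$, consider those from $u$ to $v$, those from
$v$ to $v$ and those from $v$ to $u$. Call $a$, $\theta_v$ and $b$ the weights
of these three sets. By considering shortest paths we see that $a,b>0$.
Cutting at the visits to $v$ shows that the loops $\gamma\in\Lambda_u$ with
$\#I_v(\gamma)=j+1$ have total weight $a\theta_v^{\,j}b$. By
Lemma~\ref{lem:weight}, $\sum_{j\geq0}a\theta_v^{\,j}b\leq1$. Hence
$\theta_v<1$ and $\sum_{j\geq k}a\theta_v^{\,j}b\leq\theta_v^{\,k}$.
\end{demo}

\subsection{Recurrent extensions}

Equation~(\ref{eq:renewal}) also leads quickly to \cite[Proposition 2.8]{Rue}.
It is enough to expand the missing weight in base $1/R$, a device that Ruette
uses in \cite{Rue2} to build graphs of prescribed entropy.

\begin{prop}[Ruette]
A transient graph $G$ of finite positive entropy is contained in a recurrent
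graph $G'$ of the same entropy. If $\sum nf_{uu}(n)R^n<+\infty$ for some $u$,
one can take $G'$ positive recurrent. If not, every such $G'$ is null recurrent.
\end{prop}

\begin{demo}
Fix $u$ and let $r_1=1-F_u(R)$. For $n\geq2$ put
$a_n=\lfloor r_{n-1}R^{-n}\rfloor$ and $r_n=r_{n-1}-a_nR^n\in[0,R^n)$. As $R<1$,
we get $\sum_{n\geq2}a_nR^n=r_1$; moreover $a_n<1/R$ for $n\geq3$. Form $G'$ by
attaching at $u$, for each $n\geq2$, $a_n$ loops of length $n$ with distinct
new inner vertices. The first return series of $G'$ at $u$ equals $1$ at $R$
and is less than $1$ on $(0,R)$. By Equation~(\ref{eq:renewal}), $G'$ has
entropy $-\log R$, and it is recurrent. Since $\sum na_nR^n<+\infty$, it is
positive recurrent if $\sum nf_{uu}(n)R^n<+\infty$. The last claim holds
because $f_{uu}(n)$ cannot decrease when the graph is enlarged.
\end{demo}

\section{Maximal measures}\label{sec:maximal}

\subsection{From positive recurrence to a maximal measure}

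For completeness we include the standard proof of the implication of
\cite{Gur2} that we need. It uses Abramov's formula \cite{Abr}: if $T$ is an
ergodic automorphism of a standard probability space $(X,\mu)$ and $\mu(A)>0$,
then the first return map to $A$, with the normalized restriction of $\mu$, has
entropy $h_\mu(T)/\mu(A)$.

\begin{prop}[Gurevich]\label{prop:measure}
If $w(\Lambda_u)=1$ and $m=\sum nf_{uu}(n)R^n$ is finite, then
$(\Gamma_G,\sigma)$ has a maximal measure.
\end{prop}

\begin{demo}
The Bernoulli measure on $\Lambda_u^{\IZ}$ with probability vector
$(R^{|\gamma|})_{\gamma\in\Lambda_u}$ has entropy
$-\sum_\gamma R^{|\gamma|}\log R^{|\gamma|}=m\,h(G)$. Consider the tower over
this Bernoulli shift whose height at $(\gamma_j)_{j\in\IZ}$ is $|\gamma_0|$. It
is ergodic and has total mass $m$. Once normalized, it has entropy $h(G)$ by
Abramov's formula. Concatenation of the loops identifies the tower with the
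shift on the set of paths that visit $u$ infinitely often in both directions.
This yields an invariant probability measure on $\Gamma_G$ of entropy $h(G)$.
\end{demo}

\subsection{From local entropy to strong positive recurrence}

\begin{defi}
Let $G$ have $\IN$ as its set of vertices. The {\em Bowen ball} $B_n(y,\eps)$
consists of the points $y'\in\Gamma_G$ with $d(\sigma^iy,\sigma^iy')<\eps$ for
all $0\leq i<n$. A set is {\em $(\delta,n)$-separated} if any two of its points
$y\neq y'$ satisfy $d(\sigma^iy,\sigma^iy')\geq\delta$ for some $0\leq i<n$. Let
$s_n(\delta,Y)$ be the largest cardinality of such a subset of $Y$, and
$$
h_{loc}(\Gamma_G,\eps)=\lim_{\delta\to0}\limsup_{n\to+\infty}\frac1n
\sup_{y\in\Gamma_G}\log s_n(\delta,B_n(y,\eps)).
$$
The {\em local entropy} is
$h_{loc}(\Gamma_G)=\lim_{\eps\to0}h_{loc}(\Gamma_G,\eps)$.
\end{defi}

\begin{lem}\label{lem:times}
Let $p\in\IN$ and $\eps>3\cdot2^{-p}$. Let $S$ be a set of loops of length
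$n\geq1$ at $u$ which all have the same visiting times $I_0,\ldots,I_p$. Then
$\log\#S\leq n\,h_{loc}(\Gamma_G,\eps)$.
\end{lem}

\begin{demo}
We may suppose that $S$ is finite and non empty. Let $q$ be the largest vertex
that appears in $S$, and let
$$
Y=\{y\in\Gamma_G\mid (y_{jn},\ldots,y_{(j+1)n})\in S\ \mbox{ for all }j\in\IZ\}.
$$
If $y,y'\in Y$ and $y_i\neq y'_i$, then $y_i$ and $y'_i$ both belong to
$\{p+1,\ldots,q\}$, so
$$
2^{-q}\leq D(y_i,y'_i)\leq2^{-p}.
$$
Fix $y\in Y$ and $k\geq1$. The upper bound gives
$d(\sigma^iy,\sigma^iy')\leq3\cdot2^{-p}<\eps$ for all $y'\in Y$ and all $i$,
hence $Y\subset B_{kn}(y,\eps)$. Choose one point of $Y$ for each of the
$(\#S)^k$ possible paths between times $0$ and $kn$. By the lower bound, these
points are $(\delta,kn)$-separated for every $\delta\leq2^{-q}$. Thus
$$
\frac1{kn}\log s_{kn}(\delta,B_{kn}(y,\eps))\geq\frac1n\log\#S,
$$
and it remains to let $k\to+\infty$ and then $\delta\to0$.
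\end{demo}

Let $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$ for $0<\alpha<1/2$.
Recall that an $n$-element set has at most $e^{nH(\alpha)}$ subsets of
cardinality at most $\alpha n$. Indeed, if the elements are selected
independently with probability $\alpha$, each such subset has probability at
least $e^{-nH(\alpha)}$.

\begin{theo}[Ruette]\label{theo:main}
Suppose that $G$ is a connected oriented graph with set of vertices $\IN$ and
that $h_{loc}(\Gamma_G)<h(G)<+\infty$. Then $G$ is strongly positive recurrent
and $(\Gamma_G,\sigma)$ has a maximal measure.
\end{theo}

\begin{demo}
Choose $\eps>0$ such that $C=h_{loc}(\Gamma_G,\eps)<h(G)$, then $p\in\IN$ such
that $3\cdot2^{-p}<\eps$, and then $\alpha\in(0,1/2)$ so small that
$$
\eta=h(G)-C-(p+1)H(\alpha)>0.
$$
Fix a vertex $u$. We sort the first return loops $\gamma$ of length $n$ at $u$
into two families.

\medskip\noindent
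-- The loops with $\#I_v(\gamma)>\alpha n$ for some $v\leq p$. By
Lemma~\ref{lem:visits}, their weight is at most
$\sum_{v=0}^p\theta_v^{\lfloor\alpha n\rfloor}$.

\medskip\noindent
-- The loops with $\#I_v(\gamma)\leq\alpha n$ for all $v\leq p$. For these,
$(I_0(\gamma),\ldots,I_p(\gamma))$ takes at most $e^{n(p+1)H(\alpha)}$ values.
By Lemma~\ref{lem:times}, each value is taken by at most $e^{nC}$ loops. As
each loop weighs $e^{-nh(G)}$, the weight of this family is at most $e^{-n\eta}$.

\medskip\noindent
Consequently, for all $n\geq1$,
\begin{equation}\label{eq:main}
f_{uu}(n)R^n\leq\sum_{v=0}^p\theta_v^{\lfloor\alpha n\rfloor}+e^{-n\eta}.
\end{equation}
The right-hand side tends to $0$ exponentially fast, so $R<L_{uu}$. Since $u$ is
arbitrary, $G$ is strongly positive recurrent. Lemma~\ref{lem:weight} and
Proposition~\ref{prop:measure} then provide a maximal measure.
\end{demo}

\begin{rem}
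The same two families show that an entropy gap at infinity implies strong
positive recurrence. Following \cite{ITV}, let $z_n(M,p)$ count the paths of
length $n+1$ that start and end in $\{0,\ldots,p\}$ and lie in this set at most
$(n+2)/M$ times, and let
$$
\delta_\infty=\liminf_{p\to+\infty}\,\liminf_{M\to+\infty}\,
\limsup_{n\to+\infty}\frac1n\log z_n(M,p).
$$
If $\delta_\infty<h(G)$, choose $p\geq u$ and $M$ such that $z_n(M,p)R^n$ decays
exponentially, and take $0<\alpha<1/(M(p+1))$. For large $n$ the second family
has at most $z_{n-1}(M,p)$ elements, and Lemma~\ref{lem:visits} bounds the
first one as before. Hence $R<L_{uu}$.
\end{rem}

\end{document}
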